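\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{nota}[subsection]{Notations}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\sS{{\mathfrak S}}
\def\sD{{\mathfrak D}}
\def\Ga{{\Gamma}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\PSL{{\rm PSL}}
\def\Gr{{\rm Gr}}
\def\Rat{{\rm Rat}}
\def\ba{\backslash}

\begin{document}

\title[Elliptic surfaces with given monodromy]
{A short proof of rationality for moduli of elliptic surfaces
with given monodromy}
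\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14J27, 14J10; Secondary 14E08}
\keywords{Elliptic surfaces, Monodromy, Rationality, Binary forms}

\begin{abstract}
We give an elementary proof of the theorem of Bogomolov, Petrov and
Tschinkel that the monodromy strata of rational elliptic surfaces and of
elliptic K3 surfaces are rational.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\noindent
An irreducible complex variety is {\em rational} if its function field is
purely transcendental over $\C$, and {\em unirational} if it is dominated by
a rational variety. By the theorems of L\"uroth and Castelnuovo, the two
notions agree in dimension $\le 2$. For moduli spaces of larger dimension,
rationality is usually a question of invariant theory. The answer is
positive, for instance, for
\begin{itemize}
\item binary forms \cite{Ka}, \cite{BK};
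\item elliptic K3 surfaces with a section \cite{Le}.
\end{itemize}

A non-isotrivial Jacobian elliptic fibration $\E\to\P^1$ has a global
monodromy group $G\subset\SL_2(\Z)$, defined up to conjugacy. Fix $G$ and the
Euler characteristic of $\E$. The irreducible components of the resulting
parameter space are called {\em moduli spaces}
(see Definition~\ref{defn:mod}). Bogomolov, Petrov and Tschinkel \cite{BPT}
proved:

\medskip
\noindent
{\bf Theorem.} {\em
For every proper subgroup $G\subset\SL_2(\Z)$ of finite index, each moduli
space of Jacobian rational elliptic surfaces, or of Jacobian elliptic K3
surfaces, with global monodromy $G$ is rational.}
\medskip

Their proof, the only one we know of, encodes $G$ by a trivalent graph and
tabulates the possible ramification of the map from the base to the modular
curve. The resulting quotients are treated by means of Katsylo's theorem on
representations of $\GL_2$, the rationality of quotients of $\P^3$ by
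primitive solvable groups, and a long analysis of conic bundles and
Grassmannians. Hulek and L\"onne \cite{HL} later classified the
positive-dimensional K3 strata which are also defined by a root lattice.

The proof below uses none of these results. It rests on two observations.

First, a single integer attached to $G$, the degree of a Weierstrass equation
over the modular curve, controls the size of the moduli spaces. Unless this
degree takes its least possible value, they have dimension $\le 2$. Then we
only need unirationality, and this is proved without listing groups or
ramification data.

Second, when the degree is minimal, the moduli spaces are quotients of spaces
of rational functions
$$
A_1^mB_1/A_2^mB_2,
$$
with independent binary forms $A_i,B_i$. In most cases these forms single out a
pair of points in $\P^1$. This reduces the group to one which is diagonal up
to index two, and rationality can be read off from monomials. The other cases
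follow from the normal form of a binary quartic.

\begin{rem}
Several ideas are taken from \cite{BPT}: the factorization of the $j$-map, the
semicontinuity of monodromy and the passage to double quotients (Section~3
there), the projection to the Grassmannian of pencils (Section~7), and the
factorization of a difference of two squares (Section~8).
Formula~\eqref{eqn:deg} is a form of their Euler characteristic formula.
The count \eqref{eqn:dim} is close to one of Kloosterman \cite{Kl}, and
Weierstrass families for groups of small index appear in \cite{HL}.
Lemma~\ref{lemm:two} is a standard argument on monomial automorphisms
(compare \cite{Ha}). We prove all of these in the form needed. We assume only
the basic theory of elliptic surfaces and the classical tools stated at the
beginning of Section~\ref{sect:rat}.
\end{rem}

Sections~\ref{sect:ell} and \ref{sect:mod} set up Weierstrass equations and
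moduli spaces. In Sections~\ref{sect:with} and \ref{sect:without} we
parametrize the moduli spaces for $-1\in G$ and for $-1\notin G$.
Section~\ref{sect:rat} contains the invariant theory, and
Section~\ref{sect:main} the proof of the Theorem.

\section{Elliptic fibrations}
\label{sect:ell}

\begin{nota}
We write $V_d$ for the space of binary forms of degree $d$ and $\Rat_d$ for
the variety of maps $\P^1\to\P^1$ of degree $d$. The sign $\sim$ denotes
birationality. A quotient by a group means a model of the field of invariants.
\end{nota}

By a {\em pair} we mean $(g_2,g_3)\in V_{2k}\oplus V_{3k}$, for some $k$, such
that
$$
j=g_2^3/(g_2^3-27g_3^2)
$$
is nonconstant. A pair is {\em reduced} (resp. {\em minimal}) if there is no
point where $g_2$ and $g_3$ vanish to orders at least $2$ and $3$ (resp. $4$
and $6$).

\begin{lemm}
\label{lemm:red}
Every nonconstant rational function $j$ on $\P^1$ comes from a reduced pair
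$(g_2,g_3)$. The pairs with the same $j$ are $(D^2g_2,D^3g_3)$, where $D$ is a
nonzero form.
\end{lemm}

\begin{proof}
If $j=P/Q$, start with $(3P(P-Q),P(P-Q)^2)$ and remove factors $(l^2,l^3)$,
with $l$ linear, as long as possible. If $(g_2',g_3')$ has the same $j$ then
$g_2'=D^2g_2$ and $g_3'=D^3g_3$ for $D=g_3'g_2/g_3g_2'$. Since $(g_2,g_3)$ is
reduced, $D$ has no poles.
\end{proof}

Let $U_r\subset V_{4r}\oplus V_{6r}$ be the open set of minimal pairs. The
equation $y^2=4x^3-g_2x-g_3$ identifies $\GL_2$-orbits in $U_r$ with
isomorphism classes of non-isotrivial relatively minimal Jacobian elliptic
fibrations $\E\to\P^1$ of Euler characteristic $12r$. Orbits of scalar
matrices correspond to isomorphism classes over $\P^1$. One has
$p_g(\E)=r-1$; the surface is rational for $r=1$ and K3 for $r=2$
(see \cite{Mi}). All $\GL_2$-orbits have dimension $4$, since $j$ is
nonconstant.

Let $G\subset\SL_2(\Z)$ have finite index, let $\Ga$ be its image in
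$\PSL_2(\Z)$, and let $j_\Ga\colon M_\Ga\to\P^1$ be the compact modular curve.
We recall the standard description of the fibrations whose monodromy is
conjugate to a subgroup of $G$ (\cite{Ko}, \cite{Sh}).
\begin{itemize}
\item[(M1)] If $-1\in G$, they are the fibrations with $j=j_\Ga\circ f$ for
some $f\colon\P^1\to M_\Ga$.
\item[(M2)] If $-1\notin G$, they are the minimal models of the pullbacks
$f^*\E_G$, for nonconstant $f\colon\P^1\to M_\Ga$. Here $\E_G\to M_\Ga$ is the
elliptic modular surface; it has monodromy $G$ and $j$-map $j_\Ga$.
\end{itemize}
In both cases we call $f$ a {\em classifying map}. Classifying maps are the
period maps of the monodromy-invariant $G$-orbits of oriented bases in $H_1$
of a smooth fiber. If the monodromy is exactly $G$, the normalizer $N(G)$ of
$G$ in $\SL_2(\Z)$ permutes these orbits transitively. The finite group
$N:=N(G)/\pm G$ acts on $M_\Ga$ by deck transformations of $j_\Ga$, and we get:
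\begin{itemize}
\item[(M3)] The classifying maps of a fibration with monodromy $G$ form a
single $N$-orbit.
\end{itemize}

\section{Moduli spaces}
\label{sect:mod}

\noindent
Let $U_{r,G}\subset U_r$ be the set of pairs with monodromy conjugate to $G$.
It is constructible, because the monodromy is locally constant on each locus
where the discriminant has a fixed number of distinct zeros.

\begin{defn}
\label{defn:mod}
A {\em moduli space} is a quotient $\cF=\GL_2\ba Z$, where $Z$ is an
irreducible component of $U_{r,G}$.
\end{defn}

From now on we fix $r\in\{1,2\}$, a proper subgroup $G$ and a component $Z$.
Since classifying maps exist, $M_\Ga=\P^1$.

A {\em family} is a morphism $\phi\colon W\to V_{4r}\oplus V_{6r}$ from an
irreducible rational variety, such that every point of $\phi(W)\cap U_r$ has
monodromy conjugate to a subgroup of $G$. It {\em covers} $Z$ if $\phi(W)$
contains a dense subset of $Z$. The next lemma spares us the computation of
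any monodromy group.

\begin{lemm}
\label{lemm:cover}
If a family covers $Z$, then it maps a dense open subset of $W$ dominantly to
$Z$. In particular, $\cF$ is unirational.
\end{lemm}

\begin{proof}
Let $\phi(w)\in U_{r,G}$. Its monodromy is generated by finitely many loops in
$\P^1$. For $w'$ close to $w$ these loops avoid the singular fibers and give
the same matrices. So the monodromy of $\phi(w')$ contains a conjugate of $G$
and is contained in another one. Comparing indices, $\phi(w')\in U_{r,G}$.

Thus $\phi^{-1}(U_{r,G})$ is nonempty, constructible and open in the classical
topology. It contains a dense Zariski open set $W'$. The subset
$\phi(W')\subset U_{r,G}$ is irreducible and its closure contains the
component $Z$. Hence it is a dense subset of $Z$.
\end{proof}

\begin{lemm}
\label{lemm:quot}
Let $\phi$ be a family covering $Z$ and $\cR\subset\Rat_d$ a closed
$\PGL_2$-stable subvariety, where $\PGL_2$ acts on the source. Let
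$w\mapsto f_w$ be a dominant rational map $W\dashrightarrow\cR$ such that
$f_w$ is a classifying map of $\phi(w)$. If $-1\in G$, assume also that the
general $\phi(w)$ is reduced. Then
$$
\cF\sim\PGL_2\ba\cR/H,
$$
where $H\subset N$ is the stabilizer of $\cR$.
\end{lemm}

\begin{proof}
Shrink $W$ so that $\phi(W)\subset Z$, all $\phi(w)$ are reduced if $-1\in G$,
and $h\circ f_w\notin\cR$ for $h\in N\setminus H$. Any classifying map of
$\phi(w)$ determines it up to scalar matrices, by (M2) or by
Lemma~\ref{lemm:red}. By (M3), $\phi(w)$ and $\phi(w')$ differ by a scalar
matrix if and only if $f_{w'}\in H\circ f_w$. So the dominant maps from $W$ to
$\C^*\ba Z$ and to $\cR/H$ have the same general fibers. The induced
birational map sends a fibration to its classifying map, hence is
$\PGL_2$-equivariant.
\end{proof}

\begin{nota}
For $m\ge2$ and $d=ma_1+b_1=ma_2+b_2$, let
$$
\cR_m(a_1,b_1;a_2,b_2)\subset\Rat_d
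$$
be the closure of the set of maps $A_1^mB_1/A_2^mB_2$ of degree $d$ with
$A_i\in V_{a_i}$, $B_i\in V_{b_i}$. A general such map determines the four
forms up to scalars, so the dimension is $a_1+b_1+a_2+b_2+1$.
\end{nota}

\section{Groups containing $-1$}
\label{sect:with}

\noindent
In this section $-1\in G$. Then $\mu:=\deg(j_\Ga)\ge2$.

The ramification indices of $j_\Ga$ are $1$ or $3$ over $0$, and $1$ or $2$
over $1$. Let $p_1,\dots,p_n$ be the {\em elliptic points}, that is, the
unramified points in these two fibers. Put $m_i=3$ if $j_\Ga(p_i)=0$ and
$m_i=2$ if $j_\Ga(p_i)=1$, and let $e_3,e_2$ be the numbers of points of each
kind. Let $L_i$ be a linear form vanishing at $p_i$. The group $N$ permutes
the $p_i$ freely, since $j_\Ga$ is unramified there.

Let $(\gamma_2,\gamma_3)\in V_{2s}\oplus V_{3s}$ be a reduced pair for
$j_\Ga$. The identity $\gamma_2^3/27\gamma_3^2=j_\Ga/(j_\Ga-1)$ shows that the
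common zeros of $\gamma_2,\gamma_3$ are the $p_i$, with orders $(1,1)$ if
$m_i=3$ and $(1,2)$ if $m_i=2$. Taking degrees,
\begin{equation}
\label{eqn:s}
6s=\mu+2e_3+3e_2.
\end{equation}
The Hurwitz formula for $j_\Ga$ reads $\mu=4e_3+3e_2+6c-12$, where $c\ge1$ is
the number of cusps. Hence $s=n+c-2$, and $n\le s+1$.

\begin{lemm}
\label{lemm:form}
Let $(g_2,g_3)\in Z$ have classifying map $f=(P:Q)$, with $P,Q$ coprime of
degree $d$. Write
\begin{equation}
\label{eqn:ab}
L_i(P,Q)=A_i^{m_i}B_i,\qquad A_i\in V_{a_i},\quad B_i\in V_{b_i},
\end{equation}
where all zeros of $B_i$ have multiplicity $<m_i$. Put $A=\prod A_i$. Then
there is a form $D$, of degree $\ell\ge 0$, such that
\begin{gather}
\label{eqn:form}
g_2=D^2\gamma_2(P,Q)/A^2,\qquad g_3=D^3\gamma_3(P,Q)/A^3,\\
\label{eqn:deg}
2r=sd-\sum a_i+\ell.
\end{gather}
\end{lemm}

\begin{proof}
Consider $\gamma_2(P,Q)/A^2$ and $\gamma_3(P,Q)/A^3$ at a point over $p_i$
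where $A_i,B_i$ vanish to orders $k,e$. Their orders are $(k+e,e)$ if $m_i=3$
and $(e,k+2e)$ if $m_i=2$. They have no other common zeros. As $e<m_i$, they
form a reduced pair for $j_\Ga\circ f$. Apply Lemma~\ref{lemm:red}.
\end{proof}

Conversely, take {\em any} forms satisfying \eqref{eqn:ab} and
\eqref{eqn:deg}, with no condition on common or multiple zeros. Since $L_i$
divides $\gamma_2$ and $L_i^{4-m_i}$ divides $\gamma_3$, the expressions
\eqref{eqn:form} are polynomials in $P,Q,A_i,B_i,D$. Whenever they lie in
$U_r$, they have $(P:Q)$ as a classifying map. Thus any solution of
\eqref{eqn:ab} depending polynomially on free parameters, together with an
arbitrary $D\in V_\ell$, gives a family.

\begin{prop}
\label{prop:small}
If $s\ge2$ then $\cF$ is unirational of dimension $\le2$.
\end{prop}

\begin{proof}
Since $d\mu\le12r$, the numbers $d,a_i,\ell$ take finitely many values. Fix
values which occur on a dense subset $Z'\subset Z$. The ramification of $f$
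over $p_i$ is at least $(m_i-1)a_i$, so $f$ has at most
$2d-2-\sum(m_i-1)a_i$ further branch points. The branch points determine $f$
up to $\PGL_2$ and finitely many choices, and the zeros of $D$ add $\ell$
parameters. Using \eqref{eqn:deg}, we get
\begin{equation}
\label{eqn:dim}
\dim\cF\le 2r-2-(s-2)d-\sum(m_i-2)a_i\le2.
\end{equation}

We may assume that $\dim\cF>0$. It suffices to find finitely many families
whose images together contain $Z'$: one of them covers $Z$, and
Lemma~\ref{lemm:cover} applies.

Condition \eqref{eqn:ab} is empty if $a_i=0$. If at most two $a_i$ are
nonzero, put the corresponding points at $0$ and $\infty$. Then
$P=A_1^{m_1}B_1$ and $Q=A_2^{m_2}B_2$, with $A_i=1$ where there is no
condition. The forms vary freely, and we are done.

Suppose that at least three $a_i$ are nonzero. Then $d\ge2$, and
\eqref{eqn:dim} forces $r=s=2$ and $\sum(m_i-2)a_i\le1$. So $n=3$, and we can
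number the points in such a way that $m_1=m_2=2$ and $1\le a_3\le a_1,a_2$. By
\eqref{eqn:deg},
$$
b_1+b_2=2(d-a_1-a_2)=4-\ell+a_3-a_1-a_2\le3.
$$
Hence $b_1+b_2$ is $0$ or $2$. Put $p_1,p_2,p_3$ at $0,\infty,1$ and write
$m=m_3$. The system \eqref{eqn:ab} becomes the single equation
\begin{equation}
\label{eqn:three}
A_2^2B_2-A_1^2B_1=A_3^mB_3.
\end{equation}
We solve it by factoring the left side.

{\bf Case 1.} $b_1+b_2=0$. We may take $B_1=B_2=1$. The factors $A_2\pm A_1$
are coprime, so
$$
A_2\pm A_1=C_\pm^mC'_\pm,\qquad A_3=C_+C_-,\qquad B_3=C'_+C'_-.
$$
For each of the finitely many choices of degrees, arbitrary forms
$C_\pm,C'_\pm$ give a solution of \eqref{eqn:three}.

{\bf Case 2.} $b_1+b_2=2$. The form $B_1B_2$ has two distinct zeros. After
changing the coordinates $x,y$ on the base, and exchanging $p_1,p_2$ if
necessary, $(B_1,B_2)$ is $(x,y)$ or $(xy,1)$. Substitute $x=u^2$, $y=v^2$ and
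put
$$
F=vA_2+uA_1,\qquad\text{resp.}\qquad F=A_2+uvA_1.
$$
The two summands are the even and odd parts of $F$ with respect to $u$, and
$(A_1,A_2)\mapsto F$ is a linear isomorphism onto the forms of degree $d$ in
$u,v$. Let a bar denote the substitution $u\mapsto-u$. Then \eqref{eqn:three}
reads $F\bar F=A_3^mB_3$. The forms $F,\bar F$ are coprime, because $P,Q$ are.
The divisor of $A_3(u^2,v^2)$ therefore splits into two parts, exchanged by the
bar and supported on the zeros of $F$ and of $\bar F$. Hence
$$
F=C^mC',\qquad A_3=C\bar C,\qquad B_3=C'\bar C',
$$
with $C,C'$ forms in $u,v$ of degrees $a_3,b_3$. Conversely, for arbitrary
$C,C'$ the products $C\bar C$ and $C'\bar C'$ are forms in $x,y$, and we obtain
a solution of \eqref{eqn:three}. The required family is parametrized by
$C,C',D$ and the coordinate change in $\GL_2$.
\end{proof}

\begin{prop}
\label{prop:large}
If $s=1$ then $\cF\sim\PGL_2\ba\cR/H$, with $H$ finite, and one of the
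following holds:
\begin{enumerate}
\item $\cR=\cR_2(2r,0;0,4r)$ and $H=1$;
\item $\cR=\cR_3(a_1,b_1;a_2,b_2)$, where $a_1\ge a_2$ and
$$
b_1=2r-2a_1+a_2,\qquad b_2=2r+a_1-2a_2.
$$
Here $H=1$ if $a_1>a_2$, and $H=\langle z\mapsto1/z\rangle$ if $a_1=a_2>0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn:s} and $\mu\ge2$, either $(e_2,e_3)=(1,0)$, or $e_2=0$ and
$e_3\le2$. Place the elliptic points in $\{0,\infty\}$, starting with $0$. As
before, $P=A_1^{m_1}B_1$ and $Q=A_2^{m_2}B_2$, with $A_i=1$ where there is no
elliptic point.

We now allow $P$ and $Q$ to have common factors. As $\gamma_2,\gamma_3$ have
degrees $2,3$, the pair \eqref{eqn:form} is unchanged under
$$
(B_1,B_2,D)\mapsto(DB_1,DB_2,1).
$$
If $e_2=1$ it is also unchanged under
$$
(A_1,B_1,B_2)\mapsto(A_1B_1,1,B_1B_2),
$$
which multiplies each of $P,Q,A$ by $B_1$. So $Z$ is covered by a family in
which $D=1$, in which $B_1=1$ if $e_2=1$, and in which the other forms vary
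freely. Its degrees satisfy $d=2r+a_1+a_2$, by \eqref{eqn:deg}. For a general
member the forms are squarefree and pairwise coprime, so the pair is reduced
(see the proof of Lemma~\ref{lemm:form}). Lemma~\ref{lemm:quot} applies and
gives the spaces $\cR$ in the statement.

If there is exactly one elliptic point then $N=1$. If $e_3=2$ then $\mu=2$, so
$N$ has order $2$ and exchanges $0$ and $\infty$. After scaling $z$ it acts by
$z\mapsto1/z$, and it preserves $\cR$ exactly when $a_1=a_2$.
\end{proof}

\section{Groups not containing $-1$}
\label{sect:without}

\begin{prop}
\label{prop:without}
If $-1\notin G$ then either $\cF$ is unirational of dimension $\le2$, or
$$
\cF\sim\PGL_2\ba\cR_m(2,0;0,2m)/H,
$$
where $m\in\{2,3\}$ and $H$ is a finite group fixing $0$ and $\infty$.
\end{prop}

\begin{proof}
Let $\E$ be a fibration in $Z$, with classifying map $f$. By (M2) there is a
dominant rational map $\E\dashrightarrow\E_G$.

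Suppose that $p_g(\E_G)>0$. A nonzero holomorphic $2$-form on $\E_G$ pulls
back to a nonzero holomorphic $2$-form on $\E$. So $\E$ is a K3 surface and
the pullback has no zeros. But it vanishes along the fiber at any ramification
point of $f$ lying over a smooth fiber of $\E_G$. Thus $f$ is branched only
over a fixed finite set. Its degree is bounded, so $\dim\cF=0$.

Suppose that $p_g(\E_G)=0$, so that $\E_G$ is given by a pair
$(\delta_2,\delta_3)\in U_1$. It has no fibers of type
${\rm I}_0^*,{\rm II},{\rm II}^*,{\rm III},{\rm III}^*$, since a power of the
local monodromy would be $-1$. It has none of type ${\rm IV}$, since $j_\Ga$
has no zero of order $\equiv2\pmod3$. The remaining additive types have Euler
characteristic $\ge7$, and $\chi(\E_G)=12$. So there is at most one additive
fiber. We choose the point $0\in M_\Ga$ and an integer $m$ as follows:
$$
\begin{array}{l|c|c|c}
\text{the point }0 & m & {\rm ord}_0\,\delta_2 & {\rm ord}_0\,\delta_3\\
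\hline
\text{general, if there is no additive fiber} & 1 & 0 & 0\\
\text{under a fiber }{\rm I}_k^* & 2 & 2 & 3\\
\text{under a fiber }{\rm IV}^* & 3 & \ge3 & 4
\end{array}
$$
For $A\in V_a$ and $B\in V_{ma}$ put
$$
\phi(A,B)=\left(\frac{\delta_2(A^m,B)}{A^{4(m-1)}},\
\frac{\delta_3(A^m,B)}{A^{6(m-1)}}\right)\in V_{4a}\oplus V_{6a}.
$$
By the table, this is polynomial in $A,B$. If $A^m=RP$ and $B=RQ$, with $P,Q$
coprime, then
$$
\phi(A,B)=\bigl(t^4\delta_2(P,Q),\,t^6\delta_3(P,Q)\bigr),\qquad t=R/A^{m-1}.
$$
So $\phi(A,B)$ is a Weierstrass model of the pullback of $\E_G$ along $A^m/B$.
For $a=r$ we obtain a family.

We claim that its image contains $Z$. Given $f=P/Q$, with $P,Q$ coprime, let
$A$ be a form of least degree such that $P$ divides $A^m$. Put $R=A^m/P$ and
$B=RQ$. The zeros of $R$ are zeros of $P$ and have multiplicity $<m$. Away from
the zeros of $P$ the entries of $\phi(A,B)$ have no common zero. At a zero of
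$P$ the second entry has order
$$
6\,{\rm ord}\,R-6(m-1)\,{\rm ord}\,A+\tfrac{6(m-1)}{m}\,{\rm ord}\,P
=\tfrac6m\,{\rm ord}\,R<6.
$$
So $\phi(A,B)$ is a minimal pair for $\E$, and $a=r$. Scalar matrices are
accounted for by $(A,B)\mapsto(\lambda A,\lambda^mB)$. This proves the claim.

By Lemma~\ref{lemm:cover}, $\cF$ is unirational, of dimension at most
$$
\dim(V_r\oplus V_{mr})-4=(m+1)r-2.
$$
This exceeds $2$ only if $r=2$ and $m\ge2$. In that case apply
Lemma~\ref{lemm:quot}. By (M3), $h^*\E_G\simeq\E_G$ for $h\in N$, so $N$ fixes
the point $0$ under the additive fiber. Being finite, it fixes a second point,
which we take as $\infty$.
\end{proof}

\section{Rationality results}
\label{sect:rat}

\noindent
We use three classical facts. Here $K$ is a linear algebraic group acting on
an irreducible variety $X$.
\begin{itemize}
\item {\em Slices} (\cite{CS}, Theorem 3.1). Let $S\subset X$ be closed and
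irreducible, with $K\cdot S$ dense. Assume that for general $w\in S$, every
$k\in K$ with $kw\in S$ preserves $S$. Then $K\ba X\sim K_S\ba S$, where $K_S$
is the stabilizer of $S$.
\item {\em The no-name lemma} (\cite{BK}; \cite{RV}, Lemma 3 and
Proposition 5). If the generic stabilizer on $X$ is trivial, then every
$K$-vector bundle is equivariantly trivial over a dense invariant open set. In
particular, the quotients of the bundle and of its projectivization are
rational over $K\ba X$.
\item {\em Involutions of lattices} (\cite{Re}). A lattice with an involution
has a basis in which every element is fixed, is sent to its negative, or is
exchanged with another one.
\end{itemize}

\begin{lemm}
\label{lemm:two}
Let $K\subset\GL(W)$ have a subgroup $K_0$ of index $\le2$ which is diagonal
in some basis. Then $K\ba W$ is rational.
\end{lemm}

\begin{proof}
The field of invariants of a diagonal group is freely generated by any basis
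of the lattice of invariant Laurent monomials. This settles the case $K=K_0$.

Let $\sigma\in K\setminus K_0$. It permutes the weight spaces of $K_0$, and
$\sigma^2$ is a scalar on each of them. So there is a basis of weight vectors
which $\sigma$ permutes up to scalars. Then $\sigma$ is an involution of
$\C(W)^{K_0}$ which preserves the lattice of monomials up to scalars. Choose a
basis of this lattice as above. After rescaling, we get free generators of
$\C(W)^{K_0}$ on which $\sigma$ acts by
$$
t\mapsto\pm t,\qquad t\mapsto1/t,\qquad\text{or}\qquad t\leftrightarrow t'.
$$
Pass to $(t-1)/(t+1)$ in the second case and to $t\pm t'$ in the third. Now
$\sigma$ is diagonal, and the first case applies.
\end{proof}

\begin{prop}
\label{prop:pair}
Let $\cR=\cR_m(a_1,b_1;a_2,b_2)$. The quotient $\PGL_2\ba\cR/H$ is rational if
\begin{enumerate}
\item $H$ is a finite group fixing $0$ and $\infty$, and one of
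$a_1,b_1,a_2,b_2$ equals $2$; or
\item $H=\langle z\mapsto1/z\rangle$, and $(a_1,b_1)=(a_2,b_2)$ is one of
$(1,3)$, $(3,1)$, $(2,2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W=V_{a_1}\oplus V_{b_1}\oplus V_{a_2}\oplus V_{b_2}$. Scaling the four
forms by $(\alpha_1,\beta_1,\alpha_2,\beta_2)\in(\C^*)^4$ multiplies the
rational function by $\psi=\alpha_1^m\beta_1/\alpha_2^m\beta_2$. So
$\cR\sim T\ba W$, where $T=\ker\psi$. Our quotient is $K\ba W$, with
$$
K=\SL_2\times\psi^{-1}(H)\ \text{ in (1)},\qquad
K=\SL_2\times(T\rtimes\langle\sigma\rangle)\ \text{ in (2)},
$$
where $\sigma$ exchanges $(A_1,B_1)$ and $(A_2,B_2)$. In each case we give a
linear slice $S\subset W$ to which Lemma~\ref{lemm:two} applies.

In (1), require one of the forms of degree $2$ to be a multiple of $xy$. In (2)
with degrees $(1,3)$ or $(3,1)$, require the two linear forms to be multiples
of $x$ and of $y$, respectively. An element of $K$ taking a general point of
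$S$ into $S$ preserves the pair of points $xy=0$ and preserves $S$. The
elements of $K_S$ fixing both points form a subgroup of index $\le2$, which is
diagonal in the basis of monomials.

It remains to treat (2) with degrees $(2,2)$. The group $\SL_2$ acts on $V_2$
through the full rotation group of the discriminant $q$. Fix an orthonormal
basis $v_1,v_2,v_3$ and define $S$ by
$$
A_1+A_2\in\C v_1,\qquad A_1-A_2\in\C v_2.
$$
At a general point of $W$ we can use $T$ to arrange $q(A_1)=q(A_2)$. Then the
vectors $A_1\pm A_2$ are orthogonal and nonisotropic, and a rotation moves the
point into $S$. So $K\cdot S$ is dense.

Clearly $\sigma$ preserves $S$. Let $k\in\SL_2\times T$ take a general point
of $S$ into $S$. Since $q(A_1)=q(A_2)$ on $S$, we have $\alpha_1=\pm\alpha_2$.
According to the sign, the rotation preserves or exchanges the lines $\C v_1$
and $\C v_2$. In both cases $k$ preserves $S$, so $S$ is a slice. If
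$\alpha_1=\alpha_2$ then $\beta_1=\beta_2$, and the rotation is diagonal in the
basis $v_i$. These elements and $\sigma$ generate a subgroup of index $\le2$ in
$K_S$, which acts diagonally on the coordinates of $A_1\pm A_2$ and
$B_1\pm B_2$.
\end{proof}

\begin{prop}
\label{prop:quartic}
The quotient $\PGL_2\ba\cR$ is rational for $\cR=\Rat_4$ and for
$\cR=\cR_2(4,0;0,8)$.
\end{prop}

\begin{proof}
The maps are $A^m/B$, with $A\in V_4$, $B\in V_{4m}$ and $m=1,2$. Both spaces
of forms are representations of $\PGL_2$, and $\cR$ is equivariantly
birational to the line bundle $\cO(-m,1)$ on $\P(V_4)\times\P(V_{4m})$.

A general binary quartic is equivalent to one in the plane
$S=\langle x^4+y^4,x^2y^2\rangle$ of invariants of the Klein four-group
$\sD_2\subset\PGL_2$. The stabilizer of a general point of $\P(S)$ is exactly
$\sD_2$, whose normalizer is $\sS_4$. So the condition $A\in S$ defines a
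slice. We are left with the quotient by $\sS_4$ of a line bundle on
$\P(S)\times\P(V_{4m})$.

Since $\sD_2$ acts nontrivially on $V_{4m}$, we have $V_{4m}=E\oplus E'$, where
$E$ is a three-dimensional irreducible representation of $\sS_4$. The action
on $\P(E)$ is faithful. Birationally, $\P(V_{4m})$ is the bundle
$E'\otimes\cO(1)$ on $\P(E)$. Apply the no-name lemma in turn to this bundle,
to the factor $\P(S)$ and to the line bundle. It shows that our quotient is
rational over $\sS_4\ba\P(E)$. This surface is unirational, hence rational.
\end{proof}

\begin{prop}
\label{prop:pencil}
For every finite $H\subset\PGL_2$ acting on the target, $\PGL_2\ba\Rat_4/H$ is
rational.
\end{prop}

\begin{proof}
We show that the birational type does not depend on $H$. The case $H=1$ is
Proposition~\ref{prop:quartic}.

The Jacobian of two independent quartics is a nonzero sextic, linear in their
Pl\"ucker coordinates. It defines a finite morphism $\Gr(2,V_4)\to\P(V_6)$,
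which is surjective since both sides have dimension $6$. Six general points
of $\P^1$ have no symmetry. So $\PGL_2$ has trivial generic stabilizer on
$\Gr(2,V_4)$.

Let $\cV$ be the tautological bundle on $\Gr(2,V_4)$. Sending $P/Q$ to the
pencil $\langle P,Q\rangle$ identifies $\Rat_4$ with an open subset of
$\P(\cV\otimes\C^2)$, where $H$ acts through the factor $\C^2$. The no-name
lemma for $\cV$ gives
$$
\PGL_2\ba\Rat_4/H\sim
\bigl(\PGL_2\ba\Gr(2,V_4)\bigr)\times\bigl(\P(\C^2\oplus\C^2)/H\bigr).
$$
By projection to the first summand, $\P(\C^2\oplus\C^2)$ is birational to the
bundle ${\rm Hom}(\cO(-1),\C^2)$ on $\P^1$. Scalar matrices act trivially on
it, so it is an $H$-vector bundle. By the no-name lemma again, the second
factor is birational to $(\P^1/H)\times\C^2\sim\P^3$, for every $H$.
\end{proof}

\section{Rationality of moduli}
\label{sect:main}

\begin{thm}
Let $r\in\{1,2\}$, let $G\subset\SL_2(\Z)$ be a proper subgroup of finite
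index, and let $Z$ be an irreducible component of $U_{r,G}$. Then
$\cF=\GL_2\ba Z$ is rational.
\end{thm}

\begin{proof}
Unirational varieties of dimension $\le2$ are rational. So for $-1\notin G$
the claim follows from Propositions~\ref{prop:without} and
\ref{prop:pair}(1). For $-1\in G$ and $s\ge2$ it follows from
Proposition~\ref{prop:small}. There remain the two cases of
Proposition~\ref{prop:large}.

In the first case, apply Proposition~\ref{prop:pair}(1) if $r=1$ and
Proposition~\ref{prop:quartic} if $r=2$.

In the second case $\cF$ is unirational of dimension
$a_1+b_1+a_2+b_2-2=4r-2$, so we may assume that $r=2$.
\begin{itemize}
\item Let $a_1>a_2$. Then $H=1$. Since $b_1=4-2a_1+a_2\ge0$, the degrees
$(a_1,b_1;a_2,b_2)$ are
$$
(1,2;0,5),\quad(2,0;0,6),\quad(2,1;1,4)\quad\text{or}\quad(3,0;2,3).
$$
Each contains a $2$, and Proposition~\ref{prop:pair}(1) applies.
\item Let $a_1=a_2=a$, so that $b_1=b_2=4-a$. For $a=1,2,3$ apply
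Proposition~\ref{prop:pair}(2). For $a=0$ we have $\cR=\Rat_4$. For $a=4$ the
map $f\mapsto f^3$ gives $\Rat_4/\sS_3\sim\cR/H$, where $\sS_3$ is generated
by $z\mapsto1/z$ and $z\mapsto e^{2\pi i/3}z$. In both cases
Proposition~\ref{prop:pencil} applies.\qedhere
\end{itemize}
\end{proof}

\end{document}
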